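\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pro}{\textnormal{pr}}

\begin{document}

\title{Syzygies of abelian varieties from Kodaira vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Lazarsfeld, Pareschi and Popa \cite{LPP}, extending work of Hwang and To \cite{HT}, proved that the first syzygies of a polarized abelian variety are linear when its Seshadri constant is large. In this note we derive their theorem directly from the Koszul complex, using Kodaira's vanishing theorem and the Cauchy--Schwarz inequality.

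To state it, fix a complex abelian variety $A$ of dimension $g\ge 1$ and an ample line bundle $L$ on $A$. Let
\[ \rho : B \lra A \]
be the blow-up of the origin, with exceptional divisor $T$. (If $g=1$, then $B=A$ and $T$ is the origin.) The \textit{Seshadri constant} $\eps(A,L)$ is the largest real number $s$ for which $\rho^*L - sT$ is nef; see \cite[Chapter 5]{PAG}.

\begin{theoremalpha}[Lazarsfeld--Pareschi--Popa] \label{main}
Let $p \ge 0$ be an integer. If
\[ \eps(A,L) \ > \ (p+2)g, \]
then property $(N_p)$ holds for $L$.
\end{theoremalpha}

\noindent Property $(N_0)$ asks that $L$ embed $A$ as a projectively normal variety, $(N_1)$ adds that the ideal of $A$ be generated by quadrics, $(N_2)$ that the relations among these be generated by linear ones, and so on. The precise definition is recalled in \S 1.

We know of two earlier proofs. The one in \cite{LPP} starts from a criterion of Green \cite{Green}, in the form given by Inamdar \cite{Ina}, which reduces $(N_p)$ to vanishings for the ideal of a union of diagonals in a power of $A$. One then constructs a singular $\QQ$-divisor, identifies its multiplier ideal with that ideal, and applies Nadel's theorem. The necessary positivity comes from a series of identities for the Poincar\'e bundle. The second proof, due to Caucci \cite{Caucci}, passes through the basepoint-freeness threshold $\beta$ of Jiang and Pareschi \cite{JP}, and gives the more general result that $\beta<1/(p+2)$ implies $(N_p)$. It combines a Fourier--Mukai formula for the kernel bundle of $L$ \cite[Theorem D]{JP} with the preservation of vanishing under tensor products of $\QQ$-twisted sheaves. The divisor of \cite{LPP} and Nadel's theorem are then used to show that $\beta\le g/\eps(A,L)$; see \cite[Proposition 3.1]{Ito}.

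The proof given here needs no singular divisors, multiplier ideals, Poincar\'e bundle or Fourier--Mukai transform, and it quotes no criterion for $(N_p)$. It rests on three observations. First, a Koszul cycle is a section on one diagonal, and it is a boundary as soon as it has an extension vanishing on the other diagonals. Secondly, all these diagonals become divisors on the product $A\times B\times\dots\times B$, where Kodaira's theorem supplies the extension. Finally, positivity on this product can be checked one factor at a time, by an inequality between two vectors.

Several ingredients are borrowed. The configuration of diagonals is Green's. The use of differences of coordinates to bring in the Seshadri constant comes from \cite{LPP}, and our vanishing \eqref{vanishing} is the counterpart on a blow-up of the one proved there. Applying vanishing theorems on blow-ups of diagonals goes back to Bertram, Ein and Lazarsfeld \cite{BEL}. This is the method of \cite{HT} for $p=0$, where positivity is obtained from volume estimates; for other varieties see \cite{HT2}, \cite{CP} and \cite{Lacini}. A footnote in \cite{LPP} mentions this route for general $p$, with the blow-ups to be controlled by Li's theory of building sets, but does not pursue it. Our point is that on an abelian variety it takes only a few lines to carry out.

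To illustrate, suppose that $\eps(A,L)>2g$, and let us see why $H^0(L)\otimes H^0(L)\to H^0(L^2)$ is onto. We must extend sections of $L\boxtimes L$ from the diagonal of $A\times A$. The blow-up of the diagonal is the map
\[ A\times B \lra A\times A, \qquad (x,b)\mapsto \big(x,\,x+\rho(b)\big), \]
with exceptional divisor $E=A\times T$. Let $H$ be the pullback of $L\boxtimes L$. As the canonical divisor of $A\times B$ is $(g-1)E$, sections of $H$ extend from $E$ provided that $H-gE$ is positive. Now $c_1(L)$ is represented by a flat metric, and the inequality
\begin{equation} |u|^2+|u+v|^2 \ \ge \ \tfrac12\,|v|^2 \tag{*} \end{equation}
shows that $H-gE$ dominates the pullback of the class $\frac12\rho^*L-gT$, which is ample on $B$ by hypothesis. In the remaining directions, those along $A$, positivity is clear.

The general argument is given in \S 1, apart from the positivity statement, which is deduced in \S 2 from a weighted form of (*). In \S 3 we note two further consequences.

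We use additive notation for classes of line bundles when convenient. A line bundle $P$ on a smooth complex projective variety $X$ is called \textit{positive} if $c_1(P)$ is represented by a K\"ahler form. Kodaira's theorem states that in this case $H^i(X,K_X\otimes P)=0$ for all $i>0$ \cite[Chapter 1, \S 2]{GH}.

\section{Proof of Theorem \ref{main}}

Put $R_q=H^0(A,L^q)$ and $V=R_1$. The Koszul cohomology group $K_{k,q+1}(A,L)$ is the homology of
\[ R_q\otimes \Lambda^{k+1}V \overset{d}{\lra} R_{q+1}\otimes \Lambda^{k}V \overset{d}{\lra} R_{q+2}\otimes \Lambda^{k-1}V, \]
where
\[ d(r\otimes v_1\wedge\dots\wedge v_n) \ = \ \sum_{i=1}^n (-1)^{i-1}\, rv_i\otimes v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_n. \]
It is the part of degree $k+q+1$ of $\operatorname{Tor}_k^{\operatorname{Sym}V}\big(\bigoplus_m R_m,\CC\big)$, and property $(N_p)$ is the condition that
\[ K_{k,q+1}(A,L) \ = \ 0 \qquad\text{for all } 0\le k\le p \text{ and } q\ge 1. \]

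We will work with tensor powers of $V$ in place of exterior powers. For $1\le i\le n$, let
\[ \mu_i : R_q\otimes V^{\otimes n}\lra R_{q+1}\otimes V^{\otimes (n-1)} \]
be the map that multiplies the $i$-th factor $V$ into $R_q$. Writing $w$ for the projection from tensor to exterior powers, we have
\begin{equation} \label{differential}
d\circ w \ = \ \sum_{i} (-1)^{i-1}\, w\circ\mu_i .
\end{equation}
The theorem comes down to the following extension statement.

\begin{proposition} \label{extension}
Let $n,q\ge 1$ be integers with $\eps(A,L)>(1+\frac nq)\,g$. Suppose that $f\in R_{q+1}\otimes V^{\otimes(n-1)}$ satisfies $\mu_jf=0$ for $1\le j\le n-1$. Then there exists $F\in R_q\otimes V^{\otimes n}$ with
\[ \mu_1F=f \qquad\text{and}\qquad \mu_2F=\dots=\mu_nF=0. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\le k\le p$ and $q\ge1$, and let $z\in R_{q+1}\otimes\Lambda^kV$ satisfy $dz=0$. In characteristic zero, $w$ maps the tensors that are alternating in the factors $V$ isomorphically onto the exterior power. So $z=w(f)$ with $f\in R_{q+1}\otimes V^{\otimes k}$ alternating. If $k\ge1$, then $\mu_1f$ is again alternating and $\mu_jf=(-1)^{j-1}\mu_1f$. Thus \eqref{differential} gives $0=dz=k\cdot w(\mu_1f)$, and all the $\mu_jf$ vanish. If $k=0$ there is no condition to check.

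Now take $n=k+1$. Since $1+\frac nq\le p+2$, Proposition \ref{extension} applies to $f$. By \eqref{differential}, the resulting $F$ satisfies $d(w(F))=w(f)=z$.
\end{proof}

To prove the proposition we translate it into geometry. By the K\"unneth formula, $R_q\otimes V^{\otimes n}$ is the space of sections of $L^q\boxtimes L\boxtimes\dots\boxtimes L$ on $A^{n+1}$. The map $\mu_i$ is restriction to the diagonal
\[ \Delta_i \ = \ \big\{(x_0,\dots,x_n) \mid x_i=x_0\big\}, \]
which we identify with $A^n$ by omitting $x_i$. So we are given a section $f$ on $\Delta_1$ that vanishes on $\Delta_1\cap\Delta_i$ for each $i\ge2$, and we seek an extension to $A^{n+1}$ that vanishes on $\Delta_2,\dots,\Delta_n$.

Consider the smooth projective variety $X=A\times B^n$ and the morphism
\[ \pi : X\lra A^{n+1}, \qquad (x,b_1,\dots,b_n)\mapsto\big(x,\ x+\rho(b_1),\ \dots,\ x+\rho(b_n)\big). \]
It is birational, being the composition of $\mathrm{id}\times\rho\times\dots\times\rho$ with an automorphism of $A^{n+1}$. Let $\pro_i:X\to B$ be the projection to the $i$-th copy of $B$, and set
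\[ E_i=\pro_i^*T, \qquad E=E_1+\dots+E_n, \qquad H=\pi^*\big(L^q\boxtimes L\boxtimes\dots\boxtimes L\big). \]
Then $\pi(E_i)=\Delta_i$. Moreover $K_X=(g-1)E$, because $K_A=0$ and $K_B=(g-1)T$. The Seshadri constant enters only through the next statement, whose proof occupies \S 2.

\begin{proposition} \label{positivity}
If $t$ is a positive integer and $\eps(A,L)>(1+\frac nq)\,t$, then $H(-tE)$ is positive.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{extension}]
We have $H(-E)=K_X\otimes H(-gE)$. So Proposition \ref{positivity} with $t=g$ and Kodaira's theorem give
\begin{equation} \label{vanishing}
H^1\big(X,H(-E)\big) \ = \ 0.
\end{equation}
Put $E'=E_2+\dots+E_n$. The pullback of $f$ to $E_1=A\times T\times B^{n-1}$ vanishes on the distinct smooth divisors $E_1\cap E_i$ for $i\ge2$, so it is a section of $H(-E')|_{E_1}$. By \eqref{vanishing} and the exact sequence
\[ 0\lra H(-E)\lra H(-E')\lra H(-E')|_{E_1}\lra 0, \]
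it extends to a section of $H$ that vanishes on $E'$. As $\pi$ is a birational morphism of smooth projective varieties, this section is $\pi^*F$ for some $F\in R_q\otimes V^{\otimes n}$. Since each $E_i$ maps onto $\Delta_i$, we conclude that $F|_{\Delta_1}=f$ and that $F|_{\Delta_i}=0$ for $i\ge2$.
\end{proof}

\section{Proof of Proposition \ref{positivity}}

Set $c=(1+\frac nq)^{-1}$, so that $0<t/c<\eps(A,L)$. The class $\rho^*L-sT$ is ample for small $s>0$ and nef for $s=\eps(A,L)$, hence ample for all $s$ in between. Therefore $c\,\rho^*L-tT$ is an ample rational class on $B$, and we choose a K\"ahler form $\eta$ representing it.

Let $\omega$ be the translation-invariant K\"ahler form on $A$ representing $c_1(L)$. We identify all the tangent spaces of $A$ by translation, so that $\omega$ defines a single hermitian norm $|\cdot|$. For any two vectors $u$ and $v$, the triangle and Cauchy--Schwarz inequalities give
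\begin{equation} \label{CS}
c\,|v|^2 \ \le \ c\,\big(|u|+|u+v|\big)^2 \ \le \ \frac qn\,|u|^2+|u+v|^2 .
\end{equation}

Write $x:X\to A$ for the first projection, and put $y_i=\rho\circ\pro_i$. The first Chern class of $H(-tE)$ is represented by the closed real $(1,1)$-form
\[ \Omega \ = \ q\,x^*\omega \ + \ \sum_{i=1}^n\Big((x+y_i)^*\omega-c\,y_i^*\omega+\pro_i^*\eta\Big). \]
Take a non-zero tangent vector $(u,\xi_1,\dots,\xi_n)$ to $X$, and let $v_i=d\rho(\xi_i)$. On this vector the hermitian form associated with $\Omega$ has the value
\[ \sum_{i=1}^n\Big(\frac qn\,|u|^2+|u+v_i|^2-c\,|v_i|^2\Big) \ + \ \sum_{i=1}^n|\xi_i|_\eta^2 . \]
Each term of the first sum is non-negative by \eqref{CS}, so the value is positive if some $\xi_i\ne0$. If all the $\xi_i$ vanish, then $u\neq 0$ and the value is $(q+n)|u|^2>0$. Thus $\Omega$ is a K\"ahler form. This proves Proposition \ref{positivity}, and with it Theorem \ref{main}. \qed

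\section{Complements}

By letting $q$ and $t$ vary we recover two other known results. The first concerns syzygies of higher weight, for which a smaller Seshadri constant suffices. It also follows from \cite[Propositions 2.6 and 3.1]{Ito}.

\begin{proposition}
Let $k\ge0$ and $q\ge1$. If $\eps(A,L)>\big(1+\frac{k+1}{q}\big)g$, then $K_{k,q+1}(A,L)=0$.
\end{proposition}

\begin{proof}
For given $k$ and $q$, this inequality is all that the proof of Theorem \ref{main} uses.
\end{proof}

The second is the vanishing from \cite[\S 3]{LPP} that implies the surjectivity of the $m$-th Wahl map of $L$.

\begin{proposition}
Let $m\ge0$ be an integer, and let $\Delta\subseteq A\times A$ be the diagonal. If $\eps(A,L)>2(g+m)$, then
\[ H^1\big(A\times A,\ (L\boxtimes L)\otimes\II_\Delta^{m+1}\big) \ = \ 0. \]
\end{proposition}

\begin{proof}
Take $n=q=1$ and $t=g+m$ in Proposition \ref{positivity}. Kodaira's theorem gives $H^1\big(X,H(-(m+1)E)\big)=0$. Here $\pi$ is the blow-up of $\Delta$, so $\pi_*\OO_X(-(m+1)E)=\II_\Delta^{m+1}$. By the Leray spectral sequence, the group in the statement injects into the one that we have just shown to vanish.
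\end{proof}

\begin{remark}
Nothing is lost in \S 2 by treating the factors separately. Equality holds in \eqref{CS} when $v=-(1+\frac qn)u$, so for suitable tangent vectors all $n$ inequalities are equalities at once. For $g=1$ the final bound is also sharp: there $\eps(A,L)=\deg L$, and it is classical that $(N_p)$ holds exactly when $\deg L\ge p+3$.
\end{remark}

\end{document}
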